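\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{framed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ub}{\mathrm{cap}}
\newcommand{\half}{\tfrac12\mathbf{1}}

\title{The Complexity of Automated Dynamic Mechanism Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal controls a Markov decision process for $T$ periods, and learns its state only from the reports of a strategic agent. Zhang and Conitzer showed that an optimal mechanism can be computed in time polynomial in $|\cS|^T$ and $|\cA|^T$, where $\cS$ and $\cA$ are the state and action spaces, and that the optimum is $\NP$-hard to approximate within $7/8+\eps$. We determine the complexity of both the exact and the approximate problem.

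The exact problem is $\EXP$-complete, even with two actions and a constant number of states. It requires time $|\cS|^{\Omega(T)}$ unconditionally, so with two actions their running time is optimal up to the constant in the exponent. Approximation is $\PSPACE$-complete. We give a polynomial-space algorithm that finds an exactly incentive-compatible mechanism with exponentially small loss, and we show that even a ratio of $2^{-T^{1-\eps}}$ is $\PSPACE$-hard with two actions and twelve states. If incentive compatibility may also be approximate, then any constant number of states admits a fully polynomial-time approximation scheme. All results hold with or without payments, and under overall or dynamic individual rationality.
\end{abstract}

\section{Introduction}

Suppose a railway hires a contractor to look after a bridge for 25 years. Every quarter the contractor inspects the bridge and reports one of a dozen grades, and the railway decides whether to fund a repair. The contractor profits from repairs and may exaggerate the damage. The railway therefore commits in advance to a rule under which today's report also affects future decisions. Such a rule can be effective, because a contractor who knows that the bridge is sound values a promise of future work differently from one who knows that it is failing.

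Zhang and Conitzer \cite{ZC} showed how to compute the best rule in any environment of this kind. Their linear program has variables for every history, so it has polynomial size when the horizon is constant. For the bridge, it has about $24^{100}$ variables. They also proved that long horizons make the optimum $\NP$-hard to approximate within $7/8+\eps$, using a number of states that grows with the instance. These results leave room for a polynomial-time algorithm when there are few states, for a running time such as $2^{O(T)}\poly(|\cS|,|\cA|)$, and for an efficient constant-factor approximation. This leads to the following question.

\begin{framed}
\centering\em How hard is automated dynamic mechanism design when the horizon is part of the input?
\end{framed}

\subsection{Our Results}

We work in the model of \cite{ZC}. The answer depends on whether optimality and incentive compatibility (IC) are required exactly.
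\begin{itemize}
\item {\bf Exact optimality, exact IC} (Section~\ref{sec:exact}): the problem is $\EXP$-complete, even with two actions and a constant number of states. With two actions its time complexity is $|\cS|^{\Theta(T)}$, and the lower bound uses no complexity assumption. In particular, for constant horizons, the degree of the polynomial in \cite{ZC} must grow linearly with $T$.
\item {\bf Approximate optimality, exact IC} (Section~\ref{sec:approx}): the problem is $\PSPACE$-complete. Additive error $\eps$ can be achieved in space polynomial in the input length and $\log(1/\eps)$. With two actions and twelve states, it is $\PSPACE$-hard to tell an optimum of $1$ from an optimum of at most $2^{-T^{1-\eps}}$.
\item {\bf Approximate optimality, approximate IC} (Section~\ref{sec:fptas}): additive error $\eps$ in the objective and the constraints can be achieved in time polynomial in $(T/\eps)^{|\cS|}$ and the input length.
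\end{itemize}
The unconditional lower bound matches the algorithm of \cite{ZC}, up to the constant in the exponent, whenever $|\cA|\le|\cS|^{O(1)}$. For larger action spaces, we show that the dependence on $|\cA|^T$ is also necessary under the Exponential Time Hypothesis (ETH).

Three ideas drive the first two results. A mechanism can store an exponentially large table, and incentives can force neighboring entries of the table to agree. One extra period can multiply a small conflict of incentives by $3/2$. Finally, an IC mechanism can be rounded to probabilities with polynomially many bits while remaining exactly IC.

\subsection{Further Related Work}

\paragraph{Computing dynamic mechanisms.}
Papadimitriou et al.\ \cite{PPPR} prove that optimal deterministic two-period auctions are $\NP$-hard to find, and give a linear program for randomized ones. Zhang and Sandholm \cite{ZS} compute optimal mediators in time polynomial in the size of the game tree, which here is exponential in $T$. Long horizons are tractable in some restricted settings: approximately for auctions with independent values \cite{ADH}, and exactly when the agent has no private information \cite{ZCC}.

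Closest to our work after \cite{ZC} is that of Gan et al.\ \cite{GMMR}. They observe that a broader principal-agent model, which allows partial observations, inherits $\PSPACE$-hardness from partially observable Markov decision processes \cite{PT}. They also give an approximation scheme for the case where hidden information is revealed after each period. We know of no earlier $\EXP$-hardness result or polynomial-space algorithm for the model of \cite{ZC}. Our algorithms use vectors of promised utilities, which go back to Fernandes and Phelan \cite{FP}. Section~\ref{sec:fptas} is a direct adaptation of the discretization of promises in \cite{BCMM,GMMR}, and is included mainly for the contrast with Section~\ref{sec:approx}.

\paragraph{Tools used in the reductions.}
We simulate Turing machines with the recurrent networks of Siegelmann and Sontag \cite{SS}; see \cite{BCW} for recent hardness results on iterating such networks. Evaluating a circuit by convex optimization is an old idea, familiar from the $\mathsf{P}$-hardness of linear programming \cite{DLR}, and it is applied to ReLU networks in \cite{LLY}. We also use the quadratic scoring rule \cite{Brier}, reflected Gray codes, and subset-sum games \cite{FJ,Travers}.

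\section{Preliminaries}
\label{sec:prelim}

\paragraph{Dynamic environments.}
An environment has a horizon $T$, finite sets $\cS$ and $\cA$, and an initial distribution $P_0$ on $\cS$. For each period $t\in[T]$ it has transitions $P_t(s,a)\in\Delta(\cS)$ and values $v^P_t(s,a)$ and $v^A_t(s,a)$ for the principal and the agent. All numbers are listed explicitly and have at most $L$ bits. Since the data depend on $t$, our constructions may reuse state names in different periods. States that are not needed in a period are copies of states that are.

\paragraph{Mechanisms and utilities.}
In each period the agent sees the state and sends a report. Given the history $h$ of past reports and actions, and the current report $s$, a mechanism $M=(\pi,p)$ draws a public action from $\pi(h,s)\in\Delta(\cA)$ and charges $p(h,s)$. The agent's utility is his total value minus the payments, and the principal's is her total value plus the payments. We write $u_A^M(h,s)$ for the agent's expected onward utility under truthful reporting. We write $V^M(h,s)$ for his best onward utility over all reporting strategies, when the reported history is $h$ and the true state is $s$.

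\paragraph{IC and IR.}
A mechanism is IC if $u_A^M=V^M$. It is overall individually rational (IR) if $\E_{s\sim P_0}u_A^M(\emptyset,s)\ge0$, and dynamic IR if $u_A^M\ge0$ everywhere. In \cite{ZC}, IC is required only ex ante. This makes no difference, by the revelation principle. Indeed, any $M$ can be replaced by the mechanism that asks for the true states and sends $M$ optimal reports, choosing the truthful report whenever it is optimal. The new mechanism is IC, and it is IR if $M$ is. If $M$ is IC ex ante, the two have the same outcome.

A \emph{regime} specifies the allowed payments (none, nonnegative, or arbitrary) and the IR constraint (overall, dynamic, or, if there are no payments, none). We write $\OPT$ for the principal's maximum expected utility over the IC mechanisms of the regime. \emph{All our theorems hold in every regime.}

\paragraph{Weights, mixtures, and delegation.}
The \emph{weight} of a history is the product of the probabilities of its actions, as in the sequence form \cite{vS}. Without payments, utilities under any reporting strategy are linear in the weights. We \emph{mix} mechanisms by averaging their weights, which is also how we represent a principal who uses private randomness. At a history of positive weight, the continuation of a mixture is a mixture of continuations, so mixing preserves IC and IR.

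The \emph{delegation} mechanism follows a deterministic policy that is optimal for the agent. It is IC, and without payments it is IR whenever any mechanism is. We use it at histories of weight zero. In our algorithms we assume that an IR mechanism exists, and we remove payments as follows.

\begin{lemma}
\label{lem:pay}
Suppose all values lie in $[-1,1]$, and let $I$ be the set of allowed payments in $[-4T-1,4T+1]$. Form a payment-free environment in which each action carries a label in $\{\min I,\max I\}$, which is subtracted from the agent's value and added to the principal's. This environment has the same optimum. Any IC and IR mechanism for it yields one for the original environment with the same utilities, by hiding the labels and charging their conditional expectations.
\end{lemma}

All proofs are in the appendices.

\section{Computation of Optimal Mechanisms: the Exact Problem}
\label{sec:exact}

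Theorem 2 of \cite{ZC} computes an optimal mechanism in time $\poly(|\cS|^T,|\cA|^T,L)$. We prove a matching lower bound. Running times refer to deterministic multitape Turing machines.

\begin{theorem}
\label{thm:exact}
There are constants $c,C>0$ such that the following hold for environments with two actions.
\begin{enumerate}
\item Deciding whether $\OPT\ge1$ is $\EXP$-complete, even when $|\cS|=C$.
\item No algorithm decides this in time $O(|\cS|^{cT}\poly(L))$. This remains true if $|\cS|$ is fixed to any value at least $C$, or if instead $T$ is fixed to any value at least $C$.
\end{enumerate}
Both lower bounds also apply to computing just the first-period action probabilities of an optimal mechanism.
\end{theorem}

The output here is short, so the bound is not a consequence of the size of a mechanism.

\subsection{Tests}

A \emph{test} is a sequence of periods, with transitions and values for the agent, together with two initial distributions $Q_0$ and $Q_1$. A mechanism for a test may use any finite set of reports and any payments, and need not be IC. Writing $V(Q)=\E_{s\sim Q}V^M(\emptyset,s)$, we call $V(Q_1)-V(Q_0)$ the \emph{gap} of $M$. A test is \emph{passable} if some payment-free mechanism has $V(Q_0)=V(Q_1)=0$.

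To give the principal a stake in a test, we put a \emph{screening period} in front of it. The state is uniform on $\{s_0,s_1\}$, the actions are $0$ and $1$, and the agent's values are zero. Action $1$ in state $s_0$ leads to $Q_1$, and the other three pairs lead to $Q_0$. Screening \emph{succeeds} if the action equals the index of the state.

\begin{lemma}
\label{lem:screen}
If the test is passable, some payment-free IC mechanism always succeeds and gives the agent utility $0$ in both initial states. If all gaps are positive, every IC mechanism succeeds with probability less than $1$. If all gaps lie in $[1/2,1]$, every IC mechanism succeeds with probability at most $3/4$.
\end{lemma}

The next lemma lets us treat all regimes at once.

\begin{lemma}
\label{lem:regime}
Suppose $T\ge2$ and the principal's total value is the indicator of an event, called success. For each regime, the values can be modified in polynomial time, without changing which mechanisms are IC, so that:
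\begin{itemize}
\item every mechanism of the regime gives the principal at most its success probability;
\item $\OPT=1$ if some payment-free IC mechanism always succeeds and gives the agent utility $0$ in every initial state.
\end{itemize}
\end{lemma}

\subsection{Encoding a Computation as a Walk}

Given polytopes $Z_0,Z_1\subseteq[0,1]^d$ and $R\subseteq[0,1]^{2d}$, a \emph{walk of length $N$} is a sequence $z_0,\dots,z_N$ with $z_0\in Z_0$, $z_N\in Z_1$, and $(z_i,z_{i+1})\in R$ for all $i<N$. Although these constraints are convex, they can force a walk to follow a Turing machine.

\begin{lemma}
\label{lem:walk}
Let $\Lambda$ be a language decidable in time $2^{O(|w|)}$. There are constants $d,C_0$ and a polynomial-time map from nonempty words $w$ to polytopes $Z_0,R,Z_1$, given by a constant number of inequalities, with the following property. For every $N\ge2^{C_0|w|}$, a walk of length $N$ exists if and only if $w\in\Lambda$.
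\end{lemma}

\subsection{Storing a Walk in a Mechanism}

Fix such polytopes, an odd $k\ge3$, and $n\ge1$. Let $N=k^n$. We build a test with actions $0$ and $1$ in which the agent's reports spell out an address, and the mechanism responds with the step of the walk stored there.

\paragraph{Addresses.}
An address is a string of $n$ digits in $\{0,\dots,k-1\}$. We list the addresses in reflected Gray order: the first digit runs through $u=0,\dots,k-1$, and for each $u$ the remaining digits run through their own list, forward if $u$ is even and backward if $u$ is odd. Positions are numbered from $0$. The list starts at $0\cdots0$ and ends at $(k-1)\cdots(k-1)$. The pairs of consecutive addresses are exactly the unordered pairs
\begin{equation}
\label{eq:pairs}
\{(v,u,c,\dots,c),\ (v,u+1,c,\dots,c)\},\qquad
c=c(u):=\begin{cases}k-1&\text{if $u$ is even,}\\0&\text{if $u$ is odd,}\end{cases}
\end{equation}
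where $v$ is any prefix of length less than $n$ and $0\le u\le k-2$. If this pair occupies positions $i$ and $i+1$, then $i\equiv u\pmod 2$. These facts follow by induction on $n$, since $k$ is odd. Consequently, the position of an address has the same parity as its digit sum.

\paragraph{Tables.}
A table assigns a point $(\alpha,\beta)\in[0,1]^{2d}$ to each address. A walk is stored by putting $(z_i,z_{i+1})$ at each even position $i$, and $(z_{i+1},z_i)$ at each odd position $i$. Accordingly, call a point \emph{legal} at an even position if $(\alpha,\beta)\in R$, and at an odd position if $(\beta,\alpha)\in R$. At the first position we also require $\alpha\in Z_0$, and at the last we require $\beta\in Z_1$. Call a table \emph{consistent} if each pair \eqref{eq:pairs} agrees on $\alpha$ when $c=0$, and on $\beta$ when $c=k-1$. A walk exists if and only if a consistent table of legal points exists.

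There are four polytopes of legal points. Let $(\alpha^r,\beta^r)$, $r\in[m]$, list all their vertices. The list can be computed in polynomial time, and by repeating entries we may take $m$ to be a constant.

\paragraph{States.}
The test has $n$ blocks of two periods, followed by $m$ data periods. A state consists of a digit $b$ and a \emph{mode}, both of which stay fixed within a block. Each block has a fresh uniform digit, and in the data periods the digit is $0$. The modes, and their updates after each block, are as follows. Here $j\in[d]$, $\sigma,e\in\{-1,1\}$, and $c\in\{0,k-1\}$.
\begin{itemize}
\item $\mathsf{plain}$ never changes.
\item $\mathsf{audit}$ keeps three bits: the parity of the digit sum so far, whether all digits were $0$, and whether all were $k-1$. At the end, these determine which points are legal at the true address.
\item $\mathsf{wait}$ stays with probability $1/2$, and otherwise becomes a uniformly random $\mathsf{split}$ mode.
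\item $\mathsf{split}(j,\sigma,e)$ becomes $\mathsf{trace}(c(u),j,\sigma)$, where $u=\min\{b,b+e\}$. If $b+e$ is not a digit, it becomes $\mathsf{plain}$ instead.
\item $\mathsf{trace}(c,j,\sigma)$ stays if $b=c$, and otherwise becomes $\mathsf{plain}$.
\end{itemize}
Under $Q_0$ the initial mode is $\mathsf{plain}$. Under $Q_1$ it is uniform over $\mathsf{audit}$ (with no digits read), $\mathsf{wait}$, and the $\mathsf{split}$ modes. There are $C_1k$ states, for a constant $C_1$.

\paragraph{Values.}
Put $e=0$ outside the $\mathsf{split}$ modes, and let $\theta=b+e/2$. In the first period of a block, action $a$ is worth $2k\theta a$ to the agent. In the second, it is worth $-k^2a-\theta^2+e^2/4$. These values depend on the state only through $\theta$.

Point $r<m$ is \emph{selected} if the $r$-th data period is the first one with action $1$. If there is no such $r$, point $m$ is selected in the last period. When point $r$ is selected, the agent receives
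\[
\begin{cases}
\sigma\alpha^r_j/2&\text{in mode }\mathsf{trace}(0,j,\sigma),\\
\sigma\beta^r_j/2&\text{in mode }\mathsf{trace}(k-1,j,\sigma),\\
1/2&\text{in mode $\mathsf{audit}$, if the point is illegal at the true address,}
\end{cases}
\]
and his mode becomes $\mathsf{plain}$. All other values in the data periods are zero.

An agent in a $\mathsf{split}$ mode sits halfway between two digits. If the two corresponding entries of the table differ, he can profit from knowing $\sigma$, and payments cannot prevent this.

\begin{lemma}
\label{lem:walktest}
If a walk of length $k^n$ exists, the test is passable. Otherwise, all gaps are positive.
\end{lemma}

Theorem~\ref{thm:exact} follows from these lemmas and the time hierarchy theorem.

\section{Computation of Approximately Optimal Mechanisms}
\label{sec:approx}

\subsection{Hardness Result for Environments with Few States}

\begin{theorem}
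\label{thm:hard}
For every fixed $\eps\in(0,1)$, it is $\PSPACE$-hard to distinguish $\OPT=1$ from $\OPT\le2^{-T^{1-\eps}}$, even with two actions and twelve states.
\end{theorem}

The ratio is close to the trivial one. Without payments and IR constraints, the principal's values in the reduction are nonnegative. In any such environment, playing the two actions uniformly at random earns at least $2^{-T}\OPT$.

The proof starts from a test whose gap is at least singly exponentially small, and then amplifies the gap. Call a test \emph{$\delta$-sound} if all its gaps lie in $[\delta,1]$.

\begin{lemma}
\label{lem:game}
For a $\PSPACE$-complete language, there is a polynomial-time map from instances to tests with two actions and six states, together with a rational $\delta>0$. The test is passable for yes-instances and $\delta$-sound for no-instances.
\end{lemma}

\begin{lemma}
\label{lem:amp}
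A two-action test can be extended by one initial period with three states, and its values tripled, so that a passable test stays passable and a $\delta$-sound test becomes $\min\{3\delta/2,1/2\}$-sound.
\end{lemma}

The same tools apply to three-state environments, where they also account for the dependence on $|\cA|^T$.

\begin{proposition}
\label{prop:three}
With three states and two actions, it is $\NP$-hard to distinguish $\OPT=1$ from $\OPT\le3/4$. Moreover, under ETH there is $c>0$ such that, with three states and any sufficiently large fixed $T$, no algorithm decides whether $\OPT\ge1$ in time $O(|\cA|^{cT}\poly(L))$.
\end{proposition}

\subsection{Algorithm in Polynomial Space}

The obstacle to a small-space algorithm is precision. The linear program has exponential size, so the usual bounds allow its solutions exponentially many bits per entry, and naive rounding breaks IC. We first make every incentive constraint strict that can be made strict, and then repair the remaining ones exactly.

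By Lemma~\ref{lem:pay} and rescaling, we assume that there are no payments and that all values lie in $[-\frac1{2T},\frac1{2T}]$. Let $D$ be a common denominator of all values and probabilities. Below, $\poly$ denotes a polynomial in the input length.

\paragraph{Contracts.}
A \emph{$t$-mechanism} is a mechanism for periods $t,\dots,T$. It is \emph{admissible} if it is IC and, when the regime requires it, dynamic IR. A \emph{$t$-contract} is a lottery over actions in period $t$, with an admissible $(t+1)$-mechanism after each action. An admissible $t$-mechanism is thus a menu $(c_s)_{s\in\cS}$ of contracts. A contract or mechanism is \emph{$q$-rational} if its weights are multiples of $1/q$. Its utilities are then multiples of $1/(qD^T)$.

\paragraph{Regrets.}
Let $\bar U_t(s)$ be the agent's utility under delegation. The \emph{regret} $\rho_c(s)\in[0,1]$ is $\bar U_t(s)$ minus his utility from contract $c$ in state $s$. For a menu $M$, put $\rho_M(s)=\rho_{c_s}(s)$. Let $\ub_t(s)$ equal $\bar U_t(s)$ under dynamic IR, and $1$ otherwise. A menu is admissible exactly when
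\[
\rho_{c_s}(s)\le\min\{\ub_t(s),\ \rho_{c_{s'}}(s)\}\qquad\text{for all }s,s'.
\]
Note that a positive cap is at least $D^{-T}$.

\paragraph{Equivalent states.}
A state is \emph{trivial} at time $t$ if its regret is zero for all $t$-contracts. Two nontrivial states $s,s'$ are \emph{equivalent} if there is $\kappa>0$ with $\rho_c(s)=\kappa\rho_c(s')$ for all $t$-contracts $c$. Equivalent states rank contracts identically, so the constraints between them are always tight. For admissible $M$, the set $Y(M)=\{s:\rho_M(s)=0\}$ consists of the trivial states and a union of equivalence classes.

The first two lemmas provide slack in the other constraints.

\begin{lemma}
\label{lem:witness}
Let $q_0=(|\cA|D^T)^T$. For every $t$-contract there is a $q_0$-rational $t$-contract whose regret vector has the same support. Its positive regrets are at least $\gamma_0:=1/(q_0D^T)$.
\end{lemma}

\begin{lemma}
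\label{lem:strict}
There is $\gamma\le\gamma_0$, with $1/\gamma$ an integer at most $2^{\poly}$, such that the following holds. For every admissible $t$-mechanism $M$ there is a menu $(g_s)$ of $t$-contracts in which states of $Y(M)$ have regret zero, equivalent states outside $Y(M)$ get the same contract, and
\[
\rho_{g_s}(s)+\gamma\le\ub_t(s),\qquad \rho_{g_s}(s)+\gamma\le\rho_{g_{s'}}(s)
\]
for all $s\notin Y(M)$ and all $s'$ not equivalent to $s$.
\end{lemma}

With this slack, we can round.

\begin{lemma}
\label{lem:round}
Let $1/\eps$ be a positive integer. For each $t$ there is an integer $q\le2^{\poly}\eps^{-2T}$ with the following property. Every admissible $t$-mechanism $M$ can be replaced by a $q$-rational admissible one $M'$, with $Y(M')\supseteq Y(M)$, so that each party's utility in each initial state changes by at most $\eps$.
\end{lemma}

A depth-first search over promised utilities now finds the best $q$-rational mechanism.

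\begin{theorem}
\label{thm:space}
There is an algorithm that, given an environment and $\eps\in(0,1)$, determines an exactly IC and IR mechanism with utility at least $\OPT-\eps$. It computes this utility, and $\pi(h,s)$ and $p(h,s)$ for any given $(h,s)$, in space $\poly(T,|\cS|,|\cA|,L,\log(1/\eps))$.
\end{theorem}

By Theorems~\ref{thm:hard} and~\ref{thm:space}, distinguishing $\OPT\ge\lambda$ from $\OPT\le\lambda-\eps$, with $\lambda$ and $\eps$ given in binary, is $\PSPACE$-complete.

\section{The Case of Approximate Incentives: a Faster Algorithm}
\label{sec:fptas}

With few states, the hardness in Theorem~\ref{thm:hard} disappears if the constraints may be violated slightly.

\begin{theorem}
\label{thm:fptas}
Suppose all values lie in $[-1,1]$, and let $0<\eps\le1/2$. In time $(T/\eps)^{O(|\cS|)}\poly(|\cA|,L)$ one can construct and run a mechanism such that truthful reporting gives the principal at least $\OPT-\eps$, no reporting strategy gains the agent more than $\eps$, and IR is violated by at most $\eps$.
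\end{theorem}

\section{Conclusion}

Optimal dynamic mechanism design is $\EXP$-complete, and its approximation is $\PSPACE$-complete. Both statements hold with two actions and a constant number of states, where relaxing the incentive constraints makes approximation easy. We have not determined the smallest number of states at which each kind of hardness appears. The constant in Theorem~\ref{thm:exact} depends on a fixed Turing machine and is large. For approximation under exact IC, three states are already $\NP$-hard, and we leave the case of two states open.

\appendix

\section{Omitted Proofs from Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:pay}]
Take an IC and IR mechanism. We first bound its payments. An agent in state $s$ can simulate the states and reports of an agent in state $s'$, and so obtain the same distribution of payments. Hence $|u_A(h,s)-u_A(h,s')|\le2T$.

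Process the nonempty histories from longest to shortest. If $h$ is $h'$ followed by $(s,a)$, lower all of $p(h,\cdot)$ by some $\kappa$, and raise $p(h',s)$ by $\kappa$ times the probability of $a$ under $\pi(h',s)$. This raises $u_A(h,\cdot)$ by $\kappa$, and changes the value of no report at any other history. So IC and the principal's utility are preserved.

For arbitrary payments, take $\kappa=-\min_{s'}u_A(h,s')$, which puts $u_A(h,\cdot)$ in $[0,2T]$. For nonnegative payments, take $\kappa=\min_{s'}p(h,s')\ge0$. Then every nonempty history has a free report, so $|u_A(h,\cdot)|\le T$. Both choices preserve IR. Finally, raise all first-period payments equally until the first-period IR constraint is tight. Now $|u_A|\le2T$ everywhere, and therefore $|p|\le4T+1$.

A payment in $I$ can be replaced by an independent random label with the same mean, which the mechanism then ignores. Conversely, hiding the labels treats them as private randomness. This preserves both parties' utilities, as well as IC and IR. In particular, $\OPT$ is attained, by compactness.
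\end{proof}

\section{Omitted Proofs from Section~\ref{sec:exact}}

\begin{proof}[Proof of Lemma~\ref{lem:screen}]
If the test is passable, play action $i$ on report $s_i$ and continue with the passing mechanism. Every first report is worth $0$ in both states, so the revelation principle gives the first claim.

Now take any IC mechanism. Let $x_i$ be the probability of action $1$ after report $s_i$, and let $G_i$ be the gap of the continuation after that report and action. Report $s_i$ is worth $x_iG_i$ more in state $s_0$ than in state $s_1$. Adding the two IC constraints gives
\[
x_0G_0\ge x_1G_1.
\]
The success probability is $(1-x_0+x_1)/2$. If $G_1>0$, we cannot have $x_0=0$ and $x_1=1$. If $G_0,G_1\in[1/2,1]$, then $x_0\ge x_1/2$, so the success probability is at most $3/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regime}]
Add $T\max|v^A|$ to all of the agent's values in period $T$, and subtract the same amount in period $1$. This changes neither incentives nor total utilities. It makes the mechanism in the second item dynamic IR, which finishes the proof when there are no payments.

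If payments are allowed, also replace $v^P$ by $v^P-v^A$. The principal's utility is then the success probability minus the agent's utility. The latter is nonnegative by IR, and it is zero for the mechanism in the second item.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
\emph{Step 1: a recurrent network.} This step follows \cite{SS}. Write $y^+=\max\{y,0\}$, applied coordinatewise. The language $\Lambda$ is decided in time $2^{O(|w|)}$ by a machine with finitely many binary stacks, whose halting states loop forever. Encode the control state by an indicator vector, and a stack $b_1b_2\cdots$ (top first) by $y=\sum_i(2b_i+1)4^{-i}\in[0,1)$.

Let $\mathrm{sat}(y)=y^+-(y-1)^+$. Then $\mathrm{sat}(4y)$ indicates whether the stack is nonempty, and $\mathrm{sat}(4y-2)$ is its top bit. Pushing and popping $b$ are the affine maps $(y+2b+1)/4$ and $4y-2b-1$. The indicator $\chi$ that a given rule of the machine applies is a conjunction of literals, so it is the positive part of an affine function of them. The new stack code is the sum over rules of $(f(y)-4(1-\chi))^+$, where $f$ is the rule's affine map for that stack. The new control state is given by sums of the indicators $\chi$.

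Thus one step of the machine is a fixed composition of layers $x\mapsto(Wx)^+$, once each layer includes a coordinate equal to $1$. Arrange these layers cyclically as the blocks of one square matrix $B$. Let $x_0$ hold the initial configuration in the first block and zeros elsewhere, and let $o$ be the coordinate of the rejecting state in the first block. Define the orbit
\[
x_0^*=x_0,\qquad x_i^*=(Bx_{i-1}^*)^+.
\]
If $w\in\Lambda$, then $x_i^*(o)=0$ for all $i$. Otherwise $x_i^*(o)>0$ for some $1\le i\le2^{C_0|w|}$, where $C_0$ is a constant. Multiplying $B$ and $x_0$ by positive numbers does not change which coordinates vanish. So we may assume that $\|x_0\|_1\le1$, and that every column of $B$ has $\ell_1$-norm at most $1/4$.

\emph{Step 2: the polytopes.} A point is a triple $z=(x,y,g)$ with all coordinates in $[0,1]$, where $x$ and $y$ have the dimension of $B$ and $g$ is a scalar. Define
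\begin{align*}
Z_0&:\quad x=x_0,\quad g=y\cdot Bx_0;\\
R&:\quad x'\ge Bx,\quad x'(o)=0,\quad y\le\half+B^\top y',\quad g'=g-\half\cdot x';\\
Z_1&:\quad y=0,\quad g=0.
\end{align*}
For a sequence $(x_i)$ starting at $x_0$ and a sequence $(y_i)$ ending at $y_N=0$, telescoping gives
\begin{equation}
\label{eq:dual}
\Phi(x,y):=\sum_{i=1}^N\half\cdot x_i-y_0\cdot Bx_0
=\sum_{i=1}^N\Big[y_{i-1}\cdot(x_i-Bx_{i-1})+x_i\cdot(\half+B^\top y_i-y_{i-1})\Big].
\end{equation}
If both sequences are nonnegative and satisfy the two inequalities in $R$, every product on the right is nonnegative.

Put $y_N^*=0$. Let $y_{i-1}^*(j)=(\half+B^\top y_i^*)(j)$ if $x_i^*(j)>0$, and $y_{i-1}^*(j)=0$ otherwise. By backward induction, all coordinates of $\half+B^\top y_i^*$ lie in $[1/4,3/4]$. Hence $x^*$ and $y^*$ satisfy the two inequalities, and $\Phi(x^*,y^*)=0$ term by term.

Suppose $w\in\Lambda$. Let $g_i=\sum_{l=i+1}^N\half\cdot x_l^*$, which lies in $[0,1]$ because $\|x_l^*\|_1\le4^{-l}$. Then $(x_i^*,y_i^*,g_i)$ is a walk.

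Conversely, take any walk. The constraints on $g$ give $\Phi(x,y)=0$. By the definition of $\Phi$,
\[
\Phi(x,y^*)+\Phi(x^*,y)=\Phi(x,y)+\Phi(x^*,y^*)=0.
\]
Both terms on the left are nonnegative, so every product in \eqref{eq:dual} vanishes for the pair $(x,y^*)$. If $x_i^*(j)>0$, then $y_{i-1}^*(j)>0$, which forces $x_i(j)=(Bx_{i-1})(j)$. If $x_i^*(j)=0$, then the second product has a positive coefficient on $x_i(j)$, which forces $x_i(j)=0$. By induction, $x_i=x_i^*$ for all $i\le N$. Hence $x_i^*(o)=0$ for $1\le i\le N$, and $w\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:walktest}]
Suppose a walk exists, and consider its table. The mechanism uses only the digit $\hat b$ reported in the first period of each block. It plays action $1$ with probability $\hat b/k$ in that period, and with probability $\hat b^2/k^2$ in the next. After the last block, it selects a random point of the list that is legal at the reported address, with mean equal to the table entry there.

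The agent's expected value from a block is $e^2/4-(\theta-\hat b)^2$. This is $0$ if $\hat b$ is a digit nearest to $\theta$, and at most $-1$ otherwise. His value from the data periods lies in $[-1/2,1/2]$. So it is optimal always to report a nearest digit. Under such a strategy, the $\mathsf{plain}$ and $\mathsf{audit}$ agents get $0$. An agent who reaches the data periods in a $\mathsf{trace}$ mode has reported one of the two addresses of a pair \eqref{eq:pairs}. By consistency, his expected value does not depend on which one, so it averages to zero over $\sigma$. Thus $V(Q_0)=V(Q_1)=0$.

Conversely, suppose some mechanism has $V(Q_1)\le V(Q_0)$. Fix a deterministic optimal strategy $r$ under $Q_0$. It maps the digits and actions seen so far to a report. Define a table by assigning to each address the expected selected point, when $r$ is used and the true digits spell that address. We show that this table is legal and consistent.

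Let the agent under $Q_1$ run $r$ on his own digits, ignoring his mode. The digits, reports, actions, and payments then have the same joint distribution as under $Q_0$. They are independent of the initial mode, the waiting time, and $(j,\sigma,e)$. A $\mathsf{split}$ block with first action $a$ adds $e(ka-b)$ to the $\mathsf{plain}$ value, which averages to zero over $e$. The $\mathsf{trace}$ values average to zero over $\sigma$. So this strategy earns $V(Q_0)$ plus the expected $\mathsf{audit}$ value, which is nonnegative. It follows that the strategy is optimal under $Q_1$, and that the expected $\mathsf{audit}$ value is zero. Every address has positive probability, so by convexity every table entry is legal.

Now fix a pair \eqref{eq:pairs} and $j\in[d]$, and let $\ell=|v|+1$. Consider the $j$-th coordinate of the vector ($\alpha$ or $\beta$) on which the pair should agree. Let $\Delta$ be its value at the address with $u+1$, minus its value at the address with $u$. Suppose $\Delta\ne0$, and let $\sigma$ be its sign. Consider the two events that the first $\ell-1$ digits are $v$ and the state in block $\ell$ is, respectively,
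\[
(u,\ \mathsf{split}(j,\sigma,1))\qquad\text{or}\qquad(u+1,\ \mathsf{split}(j,-\sigma,-1)).
\]
They have the same positive probability, and $\theta=u+1/2$ in both. Modify the strategy by feeding $r$ the digit $u+1$ in the first event, and the digit $u$ in the second.

This exchanges, between the two events, the conditional distributions of the sequence of $\theta$'s, reports, and actions. So the expected payments and the expected values from the blocks do not change. In each event, the $\mathsf{trace}$ mode survives with probability $k^{\ell-n}$, and the expected value from the data periods rises by $k^{\ell-n}|\Delta|/2$. This contradicts optimality. Hence the table is consistent, and a walk exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Membership in $\EXP$ follows from \cite[Theorem 2]{ZC}. Fix an $\EXP$-complete language $\Lambda$ that is decidable in time $2^{O(|w|)}$ but not in time $O(2^{|w|})$. For example, take the disjoint union of a padded $\EXP$-complete language and a language from the time hierarchy theorem.

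Given $w$, choose $k$ and $n$ with $k^n\ge2^{C_0|w|}$. Build the test of Lemma~\ref{lem:walktest} on the polytopes of Lemma~\ref{lem:walk}. Add a screening period, give the principal value $1$ for success, and apply Lemma~\ref{lem:regime}. The environment has two actions, $C_1k$ states, and $2n+m+1$ periods, and it can be padded with further states and periods. By Lemma~\ref{lem:screen}, $\OPT=1$ if $w\in\Lambda$, and $\OPT<1$ otherwise. Moreover, an optimal mechanism succeeds with probability $1$ exactly when $w\in\Lambda$, and this can be read from its first period. Taking $k=3$ and $n=O(|w|)$ proves the first item.

For the second item, let $C$ be sufficiently large.
\begin{itemize}
\item If $|\cS|\ge C$ is fixed, let $k$ be the largest odd integer with $C_1k\le|\cS|$, so that $|\cS|\le k^2$. Let $n=\lceil C_0|w|/\log_2k\rceil$.
\item If $T\ge C$ is fixed, let $n=\lfloor(T-m-1)/2\rfloor\ge T/4$. Let $k\ge3$ be the smallest odd integer with $k^n\ge2^{C_0|w|}$.
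\end{itemize}
In both cases $L=\poly(|w|)$ and $|\cS|^T=O(2^{4C_0|w|})$, with constants depending on the fixed parameter. The environment can be written in time $|\cS|^{O(1)}\poly(|w|)\le2^{|w|/2}\poly(|w|)$. With $c=1/(8C_0)$, an algorithm as in the statement would decide $\Lambda$ in time $2^{|w|/2}\poly(|w|)$, a contradiction.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:approx}}

\begin{proof}[Proof of Lemma~\ref{lem:game}]
In a subset-sum game, a universal and an existential player alternately choose $a_1,\dots,a_n\in\{0,1\}$. The existential player wins if $\sum_iw_i(a_i)$ equals a target, where the $w_i(a)$ and the target are natural numbers given in binary. Deciding whether this player has a winning strategy is $\PSPACE$-complete \cite[Section 3]{FJ}. Subtract the target from both numbers $w_1(a)$, so that the target becomes $0$. Then divide all numbers by an integer $K$ so that $\sum_i\max_a|w_i(a)|\le2^{-n-2}$.

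The test has $n$ periods and states $(b,\mu)\in\{0,1\}\times\{-1,0,1\}$. The bit $b$ is fresh and uniform in each period. Under $Q_0$, the \emph{mark} $\mu$ is always $0$. Under $Q_1$, it starts uniform on $\{-1,1\}$ and stays in this set, evolving independently of the bits with
\[
\E[\mu_{i+1}\mid\mu_i,a_i]=\mu_i/2+2^{n-i}w_i(a_i).
\]
A \emph{mismatch} is a period of the universal player in which the action differs from $b$. It costs the agent $2$ if $\mu=0$, and $1$ otherwise. If $\mu\ne0$, he also receives a bonus $w_i(a_i)^2+2^{i-n}\mu_iw_i(a_i)$ in each period $i$. The absolute values of the bonuses sum to at most $1/4$.

If the reports ignore the marks, then conditionally on all actions, $\mu_i$ has mean $2^{n-i+1}\sum_{l<i}w_l(a_l)$. The conditional expectation of the total bonus is therefore
\begin{equation}
\label{eq:square}
\Big(\sum_iw_i(a_i)\Big)^2.
\end{equation}

Suppose the existential player wins. Let the mechanism play the reported bit in universal periods, and follow the winning strategy in the others. A mismatch costs more than it can gain in bonuses, so reporting the true bits is optimal. By \eqref{eq:square}, $V(Q_0)=V(Q_1)=0$.

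Suppose the universal player wins, and take any mechanism. Let the agent under $Q_1$ follow an optimal strategy for $Q_0$, ignoring his marks. He earns $V(Q_0)$, plus the expected number of mismatches, plus the expectation of \eqref{eq:square}. With probability at least $2^{-n}$, the bit in every universal period equals the move that the universal player's winning strategy prescribes after the preceding actions. In that event, either there is a mismatch or \eqref{eq:square} is at least $K^{-2}$. So the gap is at least $2^{-n}K^{-2}$.

In the other direction, the agent under $Q_0$ can simulate marks and follow an optimal strategy for $Q_1$. So the gap is at most $n+1$. Dividing all values by $n+1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:amp}]
The new period has states $0$, $1$, and $*$. In state $i\in\{0,1\}$, action $i$ has value $0$ and leads to $Q_0$, while the other action has value $-2/3$ and leads to $Q_1$. In state $*$, both actions have value $0$ and lead to $(Q_0+Q_1)/2$. Let $Q_0'$ be uniform on $\{0,1\}$, and let $Q_1'$ be concentrated on $*$.

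If the old test is passable, let the agent choose the action and continue with the passing mechanism. All three states then have value $0$.

Suppose the old test is $\delta$-sound. Fix a report and an action $a$, and let $G\in[\delta,1]$ be the gap of the continuation. The agent's utility in state $*$ exceeds that in state $i$ by $G/2$ if $i=a$, and by $2/3-G/2$ otherwise. Both numbers are at least $\min\{\delta/2,1/6\}$, and their average is $1/3$. Letting $*$ copy the best report of $i$ shows that the new gap is at least $\min\{\delta/2,1/6\}$. Letting $0$ and $1$ copy the best report of $*$ shows that it is at most $1/3$. Now triple all values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Apply Lemma~\ref{lem:amp} $O(\log(1/\delta))$ times to the test of Lemma~\ref{lem:game}. The result is passable for yes-instances and $1/2$-sound for no-instances. Together with a screening period it forms a \emph{round}, which has six states and polynomial length $\tau$.

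Concatenate $K=(3\tau)^{\lceil1/\eps\rceil}$ rounds, each starting from a fresh uniform screening state. Add a flag to the state that records whether every screening so far has succeeded. The flag affects neither the agent's values nor the rest of the state. The principal receives $1$ in the last period if every screening succeeded, and nothing otherwise. There are twelve states, and $T=K\tau$.

For a yes-instance, use the mechanism of Lemma~\ref{lem:screen} in each round. This is IC, always succeeds, and gives the agent $0$.

For a no-instance, take any IC mechanism and any history ending just before a round. The agent's optimal expected utility after that round depends only on the reported history, since the next screening state is fresh and the flag is irrelevant to him. Averaged over the last action, this utility can be treated as part of the round's last payment. So Lemma~\ref{lem:screen} applies, and the round succeeds with conditional probability at most $3/4$. All rounds succeed with probability at most $(3/4)^K\le2^{-T^{1-\eps}}$. Lemma~\ref{lem:regime} completes the proof.
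\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
In the proof of Lemma~\ref{lem:game}, give every move to the existential player. The game becomes Subset Sum. The bits are no longer needed, which leaves three states. Lemmas~\ref{lem:amp}, \ref{lem:screen}, and~\ref{lem:regime} give the first claim.

Under ETH, the sparsification lemma \cite{IPZ} and the standard reduction from 3-SAT give $c_0>0$ such that Subset Sum with $n$ items cannot be solved in time $2^{c_0n}$ times a polynomial in the input length. Split the items evenly into $T-1$ groups, and let the action in period $i$ of the test choose a subset of group $i$. The three-state test and \eqref{eq:square} work unchanged with these $|\cA|=2^{\lceil n/(T-1)\rceil}$ actions. Add a screening period in which the extra actions are copies of action $0$, and apply Lemma~\ref{lem:regime}. Then $\OPT\ge1$ exactly for yes-instances. For fixed $T$ we have $|\cA|^T=O(2^{2n})$, and for large $T$ the environment can be written within the time bound above. So $c=c_0/2$ works.
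\end{proof}

In the next three proofs, fix $t$ and let $P_a$ be the matrix with rows $P_t(s,a)$. Let $\Delta_a\ge0$ be the regret vector of the contract that plays $a$ and then delegates. A contract with lottery $\pi$ and continuations $M_a$ has regret vector
\begin{equation}
\label{eq:regret}
\rho_c=\sum_a\pi(a)\,(\Delta_a+P_a\rho_{M_a}).
\end{equation}
For each equivalence class $X$, fix a deterministic contract $f_X$ with regret zero on $X$. The contract that delegation gives to any member of $X$ will do.

\begin{proof}[Proof of Lemma~\ref{lem:witness}]
We prove by backward induction that both $t$-contracts and admissible $t$-mechanisms have $(|\cA|D^T)^{T-t+1}$-rational replacements with the same regret support. For $(T+1)$-mechanisms there is nothing to prove.

Given a contract, replace its continuations by induction. Replace its lottery by one with the same support whose probabilities are multiples of $1/|\cA|$. All terms of \eqref{eq:regret} are nonnegative, so the support of the regret vector is unchanged.

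Given an admissible menu, replace each contract in this way, and then assign to each state its best contract among the replacements. The new menu is IC. A state has regret zero exactly when some contract gives it regret zero, both before and after the replacement. So the support is again unchanged. Finally, mix the new menu with delegation, giving the new menu probability $D^{-T}$. All regrets are now at most $D^{-T}$, and they vanish wherever the cap does. So the result is admissible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:strict}]
Put
\[
J=|\cA|^2+|\cA||\cS|,\qquad\omega=\frac{D^{-5T}}{4J^2},\qquad\beta=\frac{\gamma_0}2,\qquad
\eta_t=\Big(\frac{\beta\omega}{4J}\Big)^{T+1-t}.
\]
We prove the lemma at time $t$ with slack $2\eta_t$, so that $\gamma=\eta_1$ works. The proof is by backward induction, together with the following statement.
\begin{quote}
$(H_t)$\quad There is a set $E_t$ of at most $|\cS|$ vectors in $[-1,1]^{\cS}$, whose entries are multiples of $D^{-(T-t+1)}$, and whose span contains $\rho_M$ for every admissible $t$-mechanism $M$. For each $e\in E_t$, the vector $\eta_te$ is the difference of two such regret vectors.
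\end{quote}
The statement $(H_{T+1})$ holds with $E_{T+1}=\emptyset$. Assume $(H_{t+1})$.

\emph{Step 1: a box of contracts.} Let $F_1,\dots,F_J$ list the vectors $\Delta_a-\Delta_{a'}$ and the vectors $P_ae$ with $e\in E_{t+1}$, padded with zeros. Their entries lie in $[-1,1]$ and are multiples of $D^{-(T-t+1)}$. By \eqref{eq:regret}, their span contains every difference of regret vectors of $t$-contracts, and each $\eta_{t+1}F_j$ is such a difference. For each $j$, mix the two contracts that realize this difference, and then average over $j$. This gives, for every $\lambda\in[-1,1]^J$, a contract $z(\lambda)$ with regret vector
\[
\rho^0+\theta\sum_j\lambda_jF_j,\qquad\theta=\frac{\eta_{t+1}}{2J},
\]
where $\rho^0$ does not depend on $\lambda$.

Let $\phi_s=(F_j(s))_{j\in[J]}$. The minimum regret of every state over all contracts is zero. Hence $s$ is trivial exactly when $\phi_s=0$. Likewise, two nontrivial states are equivalent exactly when $\phi_s=\kappa\phi_{s'}$ for some $\kappa>0$. Indeed, this equation says that $\rho_c(s)-\kappa\rho_c(s')$ is constant in $c$, and the constant is zero because both minima are zero.

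\emph{Step 2: separating the classes.} We use a spherical scoring rule. For nontrivial $s$, let $z_s=z(-\phi_s/(2\|\phi_s\|_2))$, which depends only on the class of $s$. Let $s,s'$ be nontrivial and inequivalent, and let $\psi$ be the angle between $\phi_s$ and $\phi_{s'}$. Either $\cos\psi=-1$, or the two vectors are linearly independent. In the latter case their Gram determinant is at least $D^{-4T}$, so $1-\cos\psi\ge\frac12\sin^2\psi\ge D^{-4T}/(2J^2)$. Since $\|\phi_s\|_2\ge D^{-T}$, in both cases
\begin{equation}
\label{eq:sphere}
\rho_{z_{s'}}(s)-\rho_{z_s}(s)=\frac\theta2\|\phi_s\|_2(1-\cos\psi)\ge\theta\omega.
\end{equation}

\emph{Step 3: the menu.} Let $M=(c_s)$ be admissible, and write $Y=Y(M)$. For $s\in Y$, let $g_s$ be the replacement of $c_s$ from Lemma~\ref{lem:witness}. Its regret at $s$ is zero. At any $s'\notin Y$ its regret is at least $\gamma_0=2\beta$, because $\rho_{c_s}(s')\ge\rho_M(s')>0$.

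For $s$ in a class $X$ outside $Y$, let $g_s=(1-\beta)f_X+\beta z_s$. Then $\rho_{g_s}(s)=\beta\rho_{z_s}(s)\le\beta$. The cap of $s$ is positive, hence at least $2\beta$. So $s$ has slack at least $\beta$ against its cap and against the contracts of $Y$. By \eqref{eq:sphere}, it has slack at least $\beta\theta\omega=2\eta_t$ against the other classes. This proves the lemma at time $t$.

\emph{Step 4: the statement $(H_t)$.} By mixing finitely many mechanisms, choose $M$ so that every admissible $t$-mechanism has regret zero on $Y(M)$. For each class $X$ outside $Y(M)$, choose $j$ such that $F_j$ is nonzero on $X$. Let $e_X$ equal $F_j$ on $X$ and zero elsewhere, and let $E_t$ consist of these vectors.

The regret of a state in an admissible menu is its minimum regret over the contracts of the menu. So on $X$, the regret vector of any admissible menu is a multiple of $e_X$. This gives the claim about the span. Next, in the menu of Step 3, increase $\lambda_j$ by $\omega/2$ in the contract of class $X$. The parameter stays in $[-1,1]^J$. The regrets of that contract change by at most $\beta\theta\omega/2=\eta_t$, so the menu stays admissible. Its regret vector changes by exactly $\eta_te_X$, as required.
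\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
We define $q=q(t,\eps)$ by backward induction, with $q(T+1,\eps)=1$. Let $M=(c_s)$ and $Y=Y(M)$, and put $\xi=\eps\gamma/16$ and $\zeta=\xi\gamma/2$. The \emph{change} of a contract means the largest change in either party's utility from it, over all true states.

\emph{Step 1: create slack.} Let $c_s^1=(1-\eps/2)c_s+(\eps/2)g_s$, with $(g_s)$ from Lemma~\ref{lem:strict}. States in $Y$ still have regret zero. Every other state has slack at least $\eps\gamma/2$ against its cap and against all inequivalent states. If $X$ is a class outside $Y$, its members are indifferent among the contracts $c_s^1$ with $s\in X$, because this holds for both $(c_s)$ and $(g_s)$.

\emph{Step 2: round.} Replace each continuation in $c_s^1$ by its rounding with accuracy $\zeta/2$. Round each probability of the lottery up or down to a multiple of $\zeta/(2|\cA|)$, keeping the sum equal to $1$. Call the result $c_s^2$. The change is at most $\zeta$, and by \eqref{eq:regret}, zero regrets remain zero. The contract $c_s^2$ is $q'$-rational for $q'=2|\cA|\,q(t+1,\zeta/2)/\zeta$.

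\emph{Step 3: restore indifference.} For each class $X$, fix a member $s_X$ and a $q_0$-rational contract $d_X$ with positive regret at $s_X$. Such a contract exists by Lemma~\ref{lem:witness}, and we choose it independently of $M$. Write $\rho_{d_X}(s_X)=\nu_X\gamma_0$, where $\nu_X\le1/\gamma_0$ is a positive integer. For $s$ in a class $X$ outside $Y$, put
\[
\tau_s=(1-\xi)\,\frac{\max_{s'\in X}\rho_{c^2_{s'}}(s_X)-\rho_{c^2_s}(s_X)}{\nu_X\gamma_0},
\qquad
c_s'=(1-\xi)c_s^2+\tau_sd_X+(\xi-\tau_s)f_X.
\]
This is a valid mixture, since $0\le\tau_s\le2\zeta/\gamma=\xi$. For $s\in Y$, put $c_s'=c_s^2$. Let $M'=(c_s')$.

By construction, $s_X$ is exactly indifferent among the contracts $c_s'$ with $s\in X$, and hence so is every member of $X$. Steps 2 and 3 together change each contract by at most $\zeta+\xi\le\eps\gamma/8$, so the constraints that had slack still hold. States in $Y$ have regret zero and therefore satisfy all their constraints. Thus $M'$ is admissible and $Y(M')\supseteq Y$. The total change is at most $\eps/2+\eps\gamma/8\le\eps$.

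Finally, the regrets of $c_s^2$ are multiples of $1/(q'D^T)$, so $\tau_s$ is a multiple of $\xi q_0/(q'\nu_X)$. Hence $M'$ is $q$-rational for $q(t,\eps)=(q'/\xi)\prod_X\nu_X$, where the product is over all classes at time $t$. This integer does not depend on $M$, and
\[
q(t,\eps)\le2^{\poly}\,\eps^{-2}\,q(t+1,\eps\gamma^2/64).
\]
Iterating at most $T$ times gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Rescaling increases $\log(1/\eps)$ by at most a polynomial, and we may assume that $1/\eps$ is an integer. Take an optimal mechanism $M$ and round it by Lemma~\ref{lem:round}. Only overall IR needs further care. It states that $P_0\cdot\rho_M\le P_0\cdot\bar U_1$. If the right side is zero, rounding preserves the inequality, because zero regrets remain zero. Otherwise the right side is at least $D^{-T-1}$. In that case, first mix in delegation with probability $\eps/2$, and then round with accuracy $\eps D^{-T-1}/2$. In all cases, for some $q\le2^{\poly}\eps^{-2T}$, there is a $q$-rational IC and IR mechanism with utility at least $\OPT-\eps$.

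Fix $q$, and let $x\in[0,1]$ be a multiple of $1/q$. Call $(t,x,U,W)$ \emph{achievable} if there is an admissible $t$-mechanism such that, after multiplication by $x$, its weights are multiples of $1/q$, the agent's utility vector is $U$, and the principal's is $W$. The entries of $U$ and $W$ are multiples of $1/(qD^T)$ in $[-1,1]$.

If $x=0$ or $t=T+1$, achievability means $U=W=0$. Otherwise, it holds exactly when there are achievable tuples $(t+1,x_{s,a},U_{s,a},W_{s,a})$, one for each $s$ and $a$, such that for all $s,s'$,
\begin{align*}
x&=\sum_ax_{s,a},\\
W(s)&=\sum_a\big(x_{s,a}v_t^P(s,a)+P_t(s,a)\cdot W_{s,a}\big),\\
U(s)&\ge\sum_a\big(x_{s',a}v_t^A(s,a)+P_t(s,a)\cdot U_{s',a}\big),\quad\text{with equality if }s'=s,
\end{align*}
and, under dynamic IR, $U\ge0$. We decide achievability by enumerating these tuples and checking each one recursively. The recursion has depth $T$ and uses polynomial space at each level.

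Enumerate all $q$ up to the bound and all achievable $(1,1,U,W)$, requiring $P_0\cdot U\ge0$ under overall IR. Keep the first one that maximizes $P_0\cdot W$. Taking the lexicographically first valid choice at every level of the recursion defines a single mechanism. To evaluate it at $(h,s)$, recompute these choices along $h$ and output the probabilities $x_{s,a}/x$, or delegate if $x=0$. With payments, hiding the labels of Lemma~\ref{lem:pay} requires sums over at most $2^T$ label sequences, which also take polynomial space.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:fptas}}

\begin{proof}[Proof of Theorem~\ref{thm:fptas}]
Remove payments by Lemma~\ref{lem:pay}. All onward utilities then have absolute value at most $6T^2$. Let $\delta=1/\lceil2T/\eps\rceil$. Consider the grid of pairs $(U,W)$ of vectors in $[-6T^2,6T^2]^{\cS}$ whose entries are multiples of $\delta$. Under dynamic IR, keep only the points with $U\ge0$.

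Let $\Gamma_{T+1}=\{(0,0)\}$. Put a grid point $(U,W)$ in $\Gamma_t$ if there are distributions $(x_s)_{s\in\cS}$ over triples $(a,U',W')\in\cA\times\Gamma_{t+1}$ such that, for all $s,s'$,
\begin{align*}
\E_{x_{s'}}[v_t^A(s,a)+P_t(s,a)\cdot U']&\le U(s)+\delta,\\
\E_{x_s}[v_t^A(s,a)+P_t(s,a)\cdot U']&\ge U(s)-\delta,\\
\E_{x_s}[v_t^P(s,a)+P_t(s,a)\cdot W']&\ge W(s)-\delta.
\end{align*}
This is one linear program for each $t$ and each grid point. So all the sets $\Gamma_t$, with witnessing distributions, can be computed in the stated time.

By backward induction, rounding down the two utility vectors of any admissible $t$-mechanism gives a point of $\Gamma_t$: use its own lotteries and the rounded vectors of its continuations. Choose $(U,W)\in\Gamma_1$ to maximize $P_0\cdot W$, subject to $P_0\cdot U\ge-\delta$ under overall IR. Then $P_0\cdot W\ge\OPT-\delta$.

The mechanism privately stores a grid point, starting with this one. On report $s$, it draws the action and the next grid point from $x_s$. By backward induction, from a stored point $(U,W)$ and true state $s$, every strategy gives the agent at most $U(s)+T\delta$. Truthful reporting gives him at least $U(s)-T\delta$, and gives the principal at least $W(s)-T\delta$. Since $(T+1)\delta\le2T\delta\le\eps$, all three guarantees follow by averaging over the private randomness.
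\end{proof}

\end{document}
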